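\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\nats}{{\mathbb N}}
\def\A{\mathbb{A}}
\DeclareMathOperator{\tow}{tow}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{frontmatter}

\title{On a quantitative Morse-Hedlund theorem for period sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The period set complexity $\rho_x(n)$ of an infinite word $x$ is the number of distinct sets of periods among its factors of length $n$. Rampersad and Shallit recently proved that $\rho_x$ is unbounded when $x$ is aperiodic, and asked whether there is then some $c>0$ with $\rho_x(n)>n^c$ infinitely often. We show that the answer is no, even for uniformly recurrent words, and that the slowest possible growth in this class is $2^{\Theta(\log^* n)}$, where $\log^*$ is the iterated logarithm. More precisely, every uniformly recurrent aperiodic word satisfies $\rho_x(n)\geq (5/4)^{\log^* n}$ for infinitely many $n$. Conversely, an explicit uniformly recurrent aperiodic binary word satisfies $\rho_x(n)=O(2^{\log^* n})$. On the other hand, the answer is yes for linearly recurrent words and for automatic words, where at best a logarithmic bound was known. No superlinear bound on the recurrence function is enough to give the same conclusion.
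\end{abstract}

\end{frontmatter}

\section{Introduction}

By the theorem of Morse and Hedlund \cite{MH}, the number of factors of length $n$ of an infinite word is either bounded or greater than $n$ for every $n$. The first case occurs exactly when the word is ultimately periodic; all other words are called aperiodic. The theorem thus has a qualitative part, which recognizes periodicity, and a quantitative part, which gives the slowest growth that an aperiodic word can have.

Both questions have been studied when factors are counted up to an equivalence relation. Examples are Abelian complexity \cite{CH,RSZ}, cyclic complexity \cite{CFSZ} and reflection complexity \cite{ACLSS,DP}. Rampersad and Shallit \cite{RS} have recently proposed to identify two factors when they have the same set of periods, that is, the same autocorrelation in the sense of Guibas and Odlyzko \cite{GO}. They settled the qualitative question for the resulting complexity function $\rho_x$: it is bounded if and only if $x$ is ultimately periodic. Their result gives no rate of growth that is valid for all uniformly recurrent aperiodic words. For aperiodic words that are linearly recurrent, or both recurrent and automatic, they proved that $\rho_x(n)>c\log n$ infinitely often \cite[Corollary 5 and Proposition 12]{RS}. For the Thue-Morse and Fibonacci words they found growth like a power of $n$ along a subsequence. They ask in \cite[Remark 6]{RS} whether every aperiodic word $x$ admits a constant $c>0$ such that $\rho_x(n)>n^c$ infinitely often.

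In this note we answer this question and treat the quantitative problem. Without a recurrence assumption, an elementary example shows that $\rho_x$ can grow arbitrarily slowly. For uniformly recurrent words there is a true gap, but a very small one: the slowest growth is exponential in $\log^* n$. We locate the base of the exponential between $2^{1/3}$ and $2$; we do not determine its exact value. We also prove the polynomial lower bound for all aperiodic words that are linearly recurrent or automatic, and we show that it can fail as soon as the recurrence function is allowed to be superlinear.

The lower bounds rest on a lemma which doubles the number of period sets. It combines two known devices. One is the transfer of period sets along a repetition, from \cite[Theorem 4]{RS}. The other is the use of a right special factor to separate two words whose coarser invariants agree, as in \cite[Lemma 1]{CPZ}. Each of them alone produces one new class, whereas together they split all classes at once. To remove the dependence on the recurrence function, we show that a word to which the doubling lemma cannot be applied has quasi-polynomial factor complexity. Such a word repeats itself so often that period sets can be gained cheaply one at a time.

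\section{Main Results}

Let $\A$ be a finite alphabet with $k\geq 2$ letters. Words $w=w_0w_1\cdots$ are indexed from $0$, and $w[i,j)$ stands for $w_i\cdots w_{j-1}$. We say that $u$ \emph{occurs at} $i$ if $w[i,i+|u|)=u$. An integer $d$ with $1\leq d<|u|$ is a \emph{period} of the finite word $u$ if $u_i=u_{i+d}$ for $0\leq i<|u|-d$. Put
\[
B(u)=\{\,b \mid 1\leq b<|u|,\ \ u[0,b)=u[|u|-b,|u|)\,\}.
\]
This is the set of lengths of the borders of $u$. For instance $B(01001)=\{2\}$ and $B(00100)=\{1,2\}$. Since $d$ is a period of $u$ if and only if $|u|-d\in B(u)$, two words of equal length have the same periods if and only if they have the same set $B$. For a finite or infinite word $w$ we define
\[
\rho_w(n)=\mbox{Card}\,\{B(u)\mid u \mbox{ is a factor of $w$ of length } n\}.
\]

For $x\in\A^\nats$, let $R_x(n)$ be the least $m$ such that every factor of $x$ of length $m$ contains all factors of $x$ of length $n$. The word $x$ is \emph{uniformly recurrent} if $R_x(n)$ is always finite, and \emph{linearly recurrent} if $R_x(n)=O(n)$. Logarithms are to base $2$. We put $\tow(0)=1$, $\tow(i+1)=2^{\tow(i)}$ and $\log^* n=\min\{i\mid \tow(i)\geq n\}$.

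\begin{thm}\label{lower}
Let $x\in\A^\nats$ be uniformly recurrent and aperiodic, and let $1<\gamma<2^{1/3}$. Then $\rho_x(n)\geq\gamma^{\log^* n}$ for infinitely many $n$.
\end{thm}

One may take $\gamma=5/4$. Apart from the value of the base, this is best possible:

\begin{thm}\label{upper}
There is a uniformly recurrent aperiodic word $x\in\{0,1\}^\nats$ such that $\rho_x(n)\leq 2^{17+\log^* n}$ for every $n\geq1$.
\end{thm}

The next theorem says which bounds on the recurrence function force polynomial growth.

\begin{thm}\label{linear}
\begin{enumerate}
\item[(a)] Let $x\in\A^\nats$ be aperiodic with $R_x(n)\leq\alpha n$ for all $n\geq 1$, where $\alpha\geq2$. Then $\rho_x(n)\geq n^{1/(2+4\log\alpha)}$ for infinitely many $n$.
\item[(b)] Let $f(n)\to\infty$. There is a uniformly recurrent aperiodic word $x\in\{0,1\}^\nats$ such that $R_x(n)\leq nf(n)$ for all large $n$ and $\rho_x(n)=n^{o(1)}$.
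\end{enumerate}
\end{thm}

\begin{remark}
The lower bounds cannot hold for all large $n$. Indeed, the paperfolding word is linearly recurrent and has exactly four period sets at infinitely many lengths \cite[Proposition 14]{RS}.
\end{remark}

We begin with some notation and with the lemma common to both lower bounds. For a non-empty finite word $w$ put $\kappa(w)=\max_{n\geq1}\rho_w(n)$. Then $\kappa(w)\geq\kappa(u)\geq 1$ for every non-empty factor $u$ of $w$. For an integer $E\geq2$, a word is \emph{$E$-free} if it has no factor $v^E$ with $v$ non-empty. We shall repeatedly use the following immediate fact: if $v$ is both a proper prefix and a suffix of $u$, then
\begin{equation}\label{nest}
B(u)\cap[1,|v|)=B(v).
\end{equation}

\begin{lemma}\label{split}
Let $w$ be a finite or infinite word and let $u$ be a word of length $T\geq1$. Suppose that the integers $d,g\geq1$ and the positions $s\geq d$, $p$, $i$, $j$ of $w$ satisfy:
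\begin{enumerate}
\item[(i)] $w[s-d,p-d)=w[s,p)$ and $w_{p-d}\neq w_p$;
\item[(ii)] $u$ occurs at $i$ and at $i+g$, where $s\leq i$ and $i+g+T\leq p$;
\item[(iii)] $u$ occurs at $j$ and at $j+g$, where $s\leq j$ and $j+T\leq p\leq j+g$.
\end{enumerate}
Then $\rho_w(d+g+r)\geq2\rho_u(r)$ for each $1\leq r\leq T$.
\end{lemma}

\begin{proof}
Let $v$ be a factor of $u$ of length $r$, occurring in $u$ at $t$. Consider the following two factors of $w$ of length $d+g+r$:
\[
X_v=w[i+t-d,\ i+t+g+r),\qquad Y_v=w[j+t-d,\ j+t+g+r).
\]
The occurrences of $u$ at $i$ and $j$ lie within $[s,p)$. By (i), $u$ therefore also occurs at $i-d$ and $j-d$. Hence both $X_v$ and $Y_v$ begin and end with $v$, and by \eqref{nest} each of $B(X_v)$ and $B(Y_v)$ determines $B(v)$. Now $X_v$ is a factor of $w[s-d,p)$, so it has period $d$. In contrast, $Y_v$ covers both positions $p-d$ and $p$, so it does not have period $d$. Letting $v$ run over $\rho_u(r)$ factors with distinct sets $B(v)$, we obtain $2\rho_u(r)$ distinct sets $B(X_v)$, $B(Y_v)$.
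\end{proof}

We next establish the lemmas needed for Theorem~\ref{lower}. The first is a finite form of the argument in \cite[Theorem 4]{RS}.

\begin{lemma}\label{plusone}
Let $w$ be an $E$-free word with at most $P$ distinct factors of length $t$, each of which satisfies $\kappa\geq K$. Then every factor $y$ of $w$ with $|y|\geq EP+t$ satisfies $\kappa(y)\geq K+1$.
\end{lemma}

\begin{proof}
Some word $u$ of length $t$ occurs in $y$ at two positions $s<s+d\leq P$. Choose $r\geq1$ with $\rho_u(r)\geq K$. If a word $v$ of length $r$ occurs in $u$ at $e$, then $y[s+e,s+e+d+r)$ begins and ends with $v$, and so has period $d$. By \eqref{nest}, these factors have at least $K$ distinct period sets. If $\kappa(y)\leq K$, it follows that every factor of $y$ of length $d+r$ has period $d$. Then $y$ has period $d$. As $|y|\geq Ed$, this contradicts $E$-freeness.
\end{proof}

The next lemma isolates the combinatorics of conditions (ii) and (iii). Let $I$ be a finite interval of integers whose elements are coloured. Call a partition of $I$ into non-empty intervals \emph{admissible} if there are no elements $i,i+g,j,j+g$ of one colour, with $g\geq1$, such that the part containing $j+g$ lies strictly to the right of the parts containing $j$ and $i+g$. The four elements need not be distinct. The restriction of an admissible partition to a subinterval is again admissible.

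\begin{lemma}\label{parts}
Let $a\geq2$ and $q\geq1$. If $I$ has at most $2^a$ elements and at most $q$ colours, then every admissible partition of $I$ has fewer than $(2qa)^q$ parts.
\end{lemma}

\begin{proof}
For $a,q\geq0$ let $M(a,q)-1$ be the largest possible number of parts. Then $M(a,0)=1$, $M(0,q)\leq2$, and $M$ is non-decreasing in $a$.

Let $a,q\geq1$. Divide $I$ into an initial interval $I'$ with $\lceil |I|/2\rceil$ elements and the remaining interval $I''$. Some colour, say red, appears at least $|I|/(2q)$ times in $I'$. Call a part \emph{marked} if it is contained in $I''$ and has a red element. For each marked part $J$ choose a red element $e_J\in J$, and put
\[
\Delta_J=\{e_J-j\mid j\in I' \mbox{ is red}\}\subseteq\{1,\ldots,|I|-1\}.
\]
These sets are pairwise disjoint. Indeed, suppose that $J$ lies to the left of $J'$ and that $g=e_J-i=e_{J'}-j$ with $i,j\in I'$ red. Then $i,i+g,j,j+g$ violate admissibility. Hence there are at most $2q-1$ marked parts.

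The unmarked parts contained in $I''$ form at most $2q$ intervals, in which red does not appear. All other parts meet $I'$. Therefore
\begin{align*}
M(a,q)&\leq M(a-1,q)+(2q-1)+2q\,(M(a,q-1)-1)\\
&=M(a-1,q)+2q\,M(a,q-1)-1.
\end{align*}
Iterating in $a$ gives $M(a,q)\leq2+a(2q\,M(a,q-1)-1)\leq2qa\,M(a,q-1)$ for $a\geq2$. Thus $M(a,q)\leq(2qa)^q$.
\end{proof}

We can now show that if doubling fails, then the word has few factors.

\begin{lemma}\label{few}
Let $w$ be a finite word over $\A$ with $\kappa(w)<2K$, all of whose factors of length $T$ satisfy $\kappa\geq K$. Put $q=k^T$, and let $P(m)$ be the number of distinct factors of $w$ of length $m$. Then $P(2^a)\leq 2^{a^{2q+3}}$ for every integer $a\geq2q$.
\end{lemma}

\begin{proof}
Fix $b\geq2$ and put $m=2^b$. Call a position $p\geq m$ of $w$ a \emph{break} if the first occurrence of $w[p-m,p)$ in $w$ is followed by a letter other than $w_p$. For a break $p$, condition (i) of Lemma~\ref{split} holds with $s=p-m$ and some $d\geq1$.

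We claim that an interval $H$ of $m$ consecutive positions contains at most $\beta=T(2qb)^q$ breaks. Fix a residue class modulo $T$, and list in increasing order the positions $i\in H$ of this class with $i+T\leq|w|$. We regard this list as an interval. Give $i$ the colour $w[i,i+T)$, and partition the list by starting a new part at each break.

Suppose that this partition is not admissible. Then some word $u$ of length $T$ occurs at listed positions $i,i+g,j,j+g$, and there is a listed break $p$ with $i+g<p$ and $j<p\leq j+g$. All these positions are congruent modulo $T$, so $i+g+T\leq p$ and $j+T\leq p$. They all lie in $H$, so $i,j\geq p-m$. Lemma~\ref{split} now gives $\kappa(w)\geq2\kappa(u)\geq2K$, a contradiction. By Lemma~\ref{parts}, the list therefore contains fewer than $(2qb)^q$ breaks. The residue class contains at most one further position of $H$, namely one with $i+T>|w|$. Summing over the $T$ classes proves the claim.

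Consider an occurrence in $w$ of a factor of length $2m$. At each position of its second half which is not a break, the letter is determined by the preceding $m$ letters. So the factor is determined by its first half, together with the offsets of the breaks in its second half and the letters at these breaks. Hence $P(2m)\leq P(m)(km+1)^{\beta}\leq P(m)(2km)^\beta$. Starting from $P(4)\leq k^4$, we obtain $P(2^a)\leq2^S$, where
\[
S=4\log k+\sum_{b=2}^{a-1}T(2qb)^q(b+1+\log k).
\]
Both $T$ and $\log k$ are at most $q\leq a/2$. Thus
\[
S\leq2a+a\cdot\frac a2\cdot a^{2q}\cdot\frac{3a}2\leq a^{2q+3}.\qedhere
\]
\end{proof}

Write $\exp_3(y)=2^{2^{2^y}}$.

\begin{lemma}\label{double}
Let $E\geq 2$, $K\geq 1$ and $T\geq\max\{K,\log E,6\log k\}$ be integers. If every $E$-free word over $\A$ of length $T$ satisfies $\kappa\geq K$, then every $E$-free word over $\A$ of length $\exp_3(T^3)$ satisfies $\kappa\geq2K$.
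\end{lemma}

\begin{proof}
Put $q=k^T$, $a_0=2q$ and $a_{i+1}=a_i^{2q+4}$. Since $2q+4\leq q^3$, we have
\[
\log a_K=(2q+4)^K\log(2q)\leq q^{3(K+1)}\leq2^{6KT\log k}\leq2^{T^3}.
\]
Thus $2^{a_K}\leq\exp_3(T^3)$. Suppose that $w$ is $E$-free, has length $\exp_3(T^3)$, and satisfies $\kappa(w)<2K$. Then Lemma~\ref{few} applies to $w$.

We show by induction on $i\leq K$ that every factor of $w$ of length $2^{a_i}$ satisfies $\kappa\geq K+i$. This holds for $i=0$ because $2^{a_0}\geq T$. Assume that it holds for some $i<K$, and put $a=a_i$. As $E\leq2^T\leq2^a$, Lemma~\ref{few} gives
\[
E\,P(2^a)+2^a\leq2^{a+1+a^{2q+3}}\leq2^{a_{i+1}}.
\]
So the statement for $i+1$ follows from Lemma~\ref{plusone}. For $i=K$ we obtain $\kappa(w)\geq2K$, a contradiction.
\end{proof}

It remains to deal with words in which high powers occur everywhere. The following lemma is the argument in the proof of \cite[Theorem 9]{RS}.

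\begin{lemma}\label{runs}
Let $x\in\A^\nats$, let $v$ be a word of length $\ell\geq1$, and let $L\geq1$. Suppose that $x[p-L\ell,p)=v^L$, that $x_p\neq x_{p-\ell}$, and that $v^{2L}$ occurs at some $p'\geq p$. Then $\rho_x(p'-p+2L\ell)\geq L$.
\end{lemma}

\begin{proof}
For $1\leq t\leq L$ let $X_t=x[p-t\ell,\ p'+(2L-t)\ell)$. This word begins with $v^tx_p$ and ends with $v^L$, so $t\ell\in B(X_t)$. If $t\ell<b\leq L\ell$, then its suffix of length $b$ has period $\ell$, while its prefix of length $b$ does not. Hence $t\ell$ is the largest element of $B(X_t)\cap[1,L\ell]$, and the sets $B(X_t)$ are distinct.
\end{proof}

\begin{lemma}\label{powers}
Let $x\in\A^\nats$ be uniformly recurrent and aperiodic, and suppose that no factor of $x$ of length $T$ is $4K$-free. Then there are $L\geq K$ and $n\leq32T^2k^TL^2$ with $\rho_x(n)\geq L$.
\end{lemma}

\begin{proof}
There are fewer than $2k^T$ non-empty words of length at most $T$. For one of them, say $v$ of length $\ell$, the set $S$ of positions at which $v^{4K}$ occurs has upper density at least $\delta=1/(2Tk^T)$. Let $e(i)$ be the largest $e$ such that $v^e$ occurs at $i$. These numbers are bounded. Otherwise, by uniform recurrence, every factor of $x$ would occur in a power of $v$, and $x$ would be periodic. So $S$ is the union of finitely many of the sets
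\[
S_L=\{i\mid 4L\leq e(i)<8L\},\qquad L=K,2K,4K,\ldots
\]

Put $D_L=32T^2k^TL^2$. If every interval of length $D_L$ contains at most $8LT$ elements of $S_L$, then $S_L$ has upper density at most $8LT/D_L=\delta/(2L)$. A finite sum of these bounds is less than $\delta$. Hence for some $L$ there are $i,i'\in S_L$ with $8LT\leq i'-i<D_L$.

Let $p\geq i+\ell$ be least with $x_p\neq x_{p-\ell}$. Then $i+4L\ell\leq p<i+8L\ell\leq i'$. The word $z=x[p-\ell,p)$ is a cyclic conjugate of $v$, and $x[p-L\ell,p)=z^L$. As $v^{4L}$ occurs at $i'$, the word $z^{2L}$ occurs at some $p'\in[i',i'+\ell)$. Lemma~\ref{runs} now applies with $n=p'-p+2L\ell\leq i'-i<D_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
All implied constants depend only on $k$. Fix $j\geq1$, and put
\[
E=2^{j+2},\qquad T_0=j+6k,\qquad T_{i+1}=\exp_3(T_i^3).
\]
We have $T_i\geq\max\{2^i,\log E,6\log k\}$ for all $i$. By Lemma~\ref{double} and induction, every $E$-free word of length $T_i$ satisfies $\kappa\geq2^i$. Put $T=T_j$. Since $T_{i+1}^4\leq\exp_3(T_i^3+1)\leq\exp_3(T_i^4)$, we have
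\[
\log^*T\leq3j+\log^*(T_0^4)\leq3j+\log^*j+O(1).
\]

If some factor of $x$ of length $T$ is $E$-free, then $\rho_x(n)\geq2^j$ for some $n\leq T$. Otherwise Lemma~\ref{powers} applies with $K=2^j$. In both cases there is an $n$ such that $\rho=\rho_x(n)$ satisfies
\[
\rho\geq2^j\qquad\mbox{and}\qquad n\leq32T^2k^T\rho^2.
\]
Consequently
\[
\log^*n\leq\max\{\log^*T,\log^*\rho\}+O(1)\leq3\log\rho+\log^*\rho+O(1).
\]
As $j\to\infty$ we have $\rho\to\infty$. We thus obtain infinitely many $n$, along which $\log^*n\leq(3+o(1))\log\rho_x(n)$. The theorem follows.
\end{proof}

We turn to the upper bounds. Binary words in which equal factors are exponentially far apart were obtained by Beck \cite{Be}. We need a different property, namely that the distance between long equal factors is divisible by a very large number. To achieve it we use nested blocks, each of which records its own address in the next larger block. This device is familiar from hierarchical tilings (see for instance \cite{DRS}).

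Let $4=L_0\leq L_1\leq L_2\leq\cdots$ be powers of $2$ with $L_{j+1}\leq2^{L_j-1}$. Put $h_0=9$ and $h_{j+1}=L_jh_j$. For an integer $t\geq0$ write $t=\sum_{i\geq0}t_i2^i$ with $t_i\in\{0,1\}$. For $0\leq t<L_j$ and $\varepsilon\in\{0,1\}$ we define a binary word $W_j(t,\varepsilon)$ of length $h_j$, called the \emph{$j$-block} with \emph{label} $t$ and \emph{bit} $\varepsilon$, by
\begin{align*}
W_0(t,\varepsilon)&=1\,1\,0\,\varepsilon\,0\,t_0\,0\,t_1\,0,\\
W_{j+1}(t,\varepsilon)&=W_j(0,\varepsilon)\,W_j(1,t_0)\,W_j(2,t_1)\cdots W_j(L_j-1,t_{L_j-2}).
\end{align*}
By induction, a $j$-block determines its label and its bit. Moreover, $W_j(t,0)$ and $W_j(t,1)$ differ only at position $3$, which holds the bit. Let $\xi$ be the infinite word having every $W_j(0,0)$ as a prefix. For each $j$ it is a concatenation of $j$-blocks, and the block starting at $sh_j$ has label $s\bmod L_j$.

\begin{lemma}\label{sync}
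The word $\xi$ is aperiodic, and $\rho_\xi(n)\leq2^{17+J(n)}$, where $J(n)=\mbox{\rm Card}\,\{j\mid h_j<n\}$.
\end{lemma}

\begin{proof}
Put $m_0=18$ and $m_j=h_j+h_{j-1}$ for $j\geq1$. We claim that if a word $z$ with $|z|\geq m_j$ occurs in $\xi$ at $i$ and at $i'$, then $i\equiv i'\pmod{h_{j+1}}$.

For $j=0$, the occurrence at $i$ contains a complete $0$-block. As $11$ occurs only at the start of a $0$-block, we get $i\equiv i'\pmod9$. The label of the block then gives $i\equiv i'\pmod{36}$.

Let $j\geq1$. By induction $i\equiv i'\pmod{h_j}$. So the two occurrences contain the same $L_{j-1}$ consecutive complete $(j-1)$-blocks at the same offsets. Let $e$ be the label of the first of these blocks, and let $t$ be the label of the $j$-block containing it. It suffices to show that $z$ determines $t$. If $e\leq1$, the bits of our blocks include all digits of $t$. If $e\geq2$, they include the digits of $t$ of index at least $e-1$, and the digits of $(t+1)\bmod L_j$ of index less than $e-1$. Since $L_j$ is a power of $2$, the latter determine the digits of $t$ of index less than $e-1$. This proves the claim.

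An eventual period of $\xi$ would be divisible by every $h_j$, so $\xi$ is aperiodic. Now let $u$ be a factor of length $n$, and let $b\in B(u)$ with $m_j\leq b<m_{j+1}$. By the claim, $b\equiv n\pmod{h_{j+1}}$. As $m_{j+1}-m_j<h_{j+1}$, the value of $b$ is determined by $n$ and $j$. Also $h_j<b<n$. Hence all the sets $B(u)$ with $|u|=n$ are contained in one set of size at most $17+J(n)$.
\end{proof}

\begin{lemma}\label{recur}
If $n\leq h_j$, then $R_\xi(n)\leq2h_{j+2}+n$. In particular $\xi$ is uniformly recurrent.
\end{lemma}

\begin{proof}
For every $j$, the letter $\xi_p$ at a position $p\not\equiv3\pmod{h_j}$ depends only on $p\bmod h_{j+1}$. Let $z=\xi[i,i+n)$. The interval $[i,i+n)$ contains at most one position $p\equiv3\pmod{h_j}$. If there is none, or if $p\not\equiv3\pmod{h_{j+1}}$, then $z$ occurs at every position congruent to $i$ modulo $h_{j+2}$.

Suppose that $p\equiv3\pmod{h_{j+1}}$. The letter at $p_s=sh_{j+2}+h_{j+1}+3$ is the lowest digit of the label of the $(j+2)$-block containing it, which is $s\bmod2$. Hence $z$ occurs at $p_s-(p-i)$ for every $s\geq0$ with $s\equiv\xi_p\pmod2$. In all cases $z$ occurs at every position of some residue class modulo $2h_{j+2}$.
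\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Take $L_{j+1}=2^{L_j-1}$. Then $L_{j+1}/2\geq2^{L_j/2}$ and $L_0/2=2$, so $L_j\geq\tow(j+1)$. Hence $h_j\geq\tow(j)$ for all $j$, and $J(n)\leq\log^*n$. By Lemmas~\ref{sync} and~\ref{recur}, the word $x=\xi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
(a) Write $R=R_x$ and fix $r\geq1$. Put $T=R(r)$, $U=R(T)$ and $m=R(2U)\leq2\alpha^3r$. Let $u$ be any factor of $x$ of length $T$. Then $\rho_u(r)=\rho_x(r)$.

As $x$ is aperiodic, it has a right special factor $z$ of length $m$ \cite{MH}; that is, $za$ and $zb$ are factors of $x$ for two distinct letters $a,b$. Choose an occurrence of $za$ at some $s\geq R(m+1)$, and put $p=s+m$. The word $zb$ occurs at $s-d$ for some $1\leq d\leq R(m+1)$. This is condition (i) of Lemma~\ref{split}.

Each half of the factor $y=x[p-U,p+U)$ contains $u$, say at positions $i'$ and $j'$ of $x$ with $i'+T\leq p\leq j'$. Also $y$ occurs within $x[s,p)$, say at $p-U-g$, where $U\leq g\leq m$. Then conditions (ii) and (iii) hold with $i=i'-g$ and $j=j'-g$. Hence $\rho_x(n)\geq2\rho_x(r)$, where
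\[
r<n=d+g+r\leq(2\alpha^4+\alpha+2\alpha^3+1)\,r\leq4\alpha^4r.
\]
Starting from $n_0=1$, we obtain $n_0<n_1<\cdots$ with $n_t\leq(4\alpha^4)^t$ and $\rho_x(n_t)\geq2^t$. This proves (a).

(b) Choose $L_{j+1}\in\{L_j,2L_j\}$ so that $L_j\to\infty$, but slowly enough that $3L_{j+1}^3\leq\inf_{n\geq j}f(n)$ for all large $j$. Let $x=\xi$. Since $L_j\to\infty$, we have $J(n)=o(\log n)$, so $\rho_x(n)=n^{o(1)}$ by Lemma~\ref{sync}. If $h_{j-1}<n\leq h_j$ with $j$ large, then $n\geq j$, and Lemma~\ref{recur} gives
\[
R_x(n)\leq(2L_{j-1}L_jL_{j+1}+1)\,n\leq3L_{j+1}^3n\leq nf(n).\qedhere
\]
\end{proof}

As a consequence of Theorem~\ref{linear} and Lemma~\ref{runs}, automatic words need no recurrence assumption. We use two standard facts. A word is automatic if and only if it is a letter-to-letter image of a fixed point of a uniform morphism of length at least $2$ \cite{Co}. A fixed point of a primitive morphism is linearly recurrent \cite{DHS}.

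\begin{corollary}
For every aperiodic automatic word $x$ there is a constant $c>0$ such that $\rho_x(n)>n^c$ for infinitely many $n$.
\end{corollary}

\begin{proof}
Write $x=\pi(y)$, where $\pi$ is letter-to-letter and $y$ is fixed by a morphism $\sigma$ of constant length $q\geq2$ on the letters of $y$. After replacing $\sigma$ by a power, we may assume that for each letter $a$ the words $\sigma(a)$ and $\sigma^2(a)$ have the same first letter and the same set of letters. Choose $a$ for which this set $C$ is minimal under inclusion, and let $b$ be the first letter of $\sigma(a)$. Then $\sigma$ restricts to a primitive morphism on $C$, and $\sigma(b)$ begins with $b$. The word $z=\pi(\lim_t\sigma^t(b))$ is linearly recurrent, and its factors are factors of $x$. If $z$ is aperiodic, we conclude by Theorem~\ref{linear}(a).

Otherwise $z$, being recurrent, is purely periodic, say with period $\ell$. The letter $b$ occurs in $y$ at some $i\geq1$, and hence also at $qi$. So the word
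\[
F_t=x[iq^t,\ (qi+1)q^t)
\]
begins and ends with $z[0,q^t)$. The intervals defining $F_t$ and $F_{t+1}$ overlap in $q^t$ positions. As $x$ is aperiodic, there are infinitely many $t$ for which $F_t$ does not have period $\ell$.

Take such a $t$ large, and let $p\geq iq^t+\ell$ be least with $x_p\neq x_{p-\ell}$. Then $(i+1)q^t\leq p<iq^{t+1}+\ell$. Put $v=x[p-\ell,p)$ and $L=\lfloor q^t/(2\ell)\rfloor-1$. Then $x[p-L\ell,p)=v^L$. Moreover, $v^{2L}$ occurs in the final copy of $z[0,q^t)$ at an offset in $[\ell,2\ell)$, and hence at some $p'\geq p$. Lemma~\ref{runs} gives $\rho_x(n)\geq L$ for some $n\leq(qi+1)q^t$. In this case, therefore, $\limsup_n\rho_x(n)/n>0$.
\end{proof}

We end with an example showing that the recurrence assumption in Theorem~\ref{lower} cannot be dropped, even if $\gamma^{\log^*n}$ is replaced by an arbitrary function $f(n)\to\infty$. Let
\[
x=0^{\ell_1}1^{\ell_2}0^{\ell_3}1^{\ell_4}\cdots,\qquad 1\leq\ell_1<\ell_2<\cdots.
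\]
This word is aperiodic. Let $\ell_j\leq n<\ell_{j+1}$. A factor of length $n$ which meets at most two of the displayed runs is a power of a letter or has no border. A factor which meets at least three runs contains the second of them entirely, and so starts within the first $j-1$ runs. Hence
\[
\rho_x(n)\leq2+\ell_1+\cdots+\ell_{j-1}.
\]
Choose each $\ell_j$ so large that the right-hand side is at most $f(n)$ for all $n\geq\ell_j$. Then $\rho_x(n)\leq f(n)$ for every $n\geq\ell_1$.

\end{document}
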